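\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\Pois}{\textup{Pois}}
\newcommand{\Multi}{\textup{Multi}}

\begin{document}

\title{{\bf A short proof of ergodicity for mono-molecular reaction systems in a stochastic environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a mono-molecular reaction network whose rates are driven by an ergodic Markov chain on a countable state space. Cappelletti, Pal Majumder and Wiuf proved that the joint process is ergodic for any initial condition if every produced species can be degraded and the production rates have finite stationary mean. They also expressed the stationary distribution through a stochastic recurrence equation. We give short proofs of both theorems under the original hypotheses. Ergodicity follows from one first-moment inequality, based on the fact that a Markov chain spends finite expected time in a transient state. The stationary distribution is then verified on a single cycle of the environment.
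\end{abstract}

\section{Introduction}

The molecular counts of a reaction network are commonly described by a continuous-time Markov chain (CTMC). Inside a cell the rates of the reactions fluctuate, because they depend on enzymes, genes and other resources with dynamics of their own. A standard example is
$$G\rightleftharpoons G',\qquad G'\to G'+S,\qquad S\to 0,$$
where a gene switches on and off autonomously, and the protein $S$ is made only while the gene is on. The state of the gene is a stochastic environment $X(t)$ for the protein count $Z(t)$. A basic question is whether stability of the environment carries over to the pair $(X,Z)$.

In a deterministic environment, mono-molecular networks are solved by Poisson and multinomial distributions \cite{JH}, and so are the corresponding networks of infinite-server queues \cite{MW}. Random environments were studied for a single queue in \cite{OP,DAuria} and for linear fluid networks in \cite{KS}. Cappelletti, Pal Majumder and Wiuf \cite{CPW} treated any number of species, production in bursts, and a countable environment in which the rates may vanish or be unbounded. Their main results are an ergodicity theorem \cite[Theorem 6.1]{CPW} and, in the absence of bursts, a formula for the stationary distribution \cite[Theorem 6.7]{CPW}. Later work covers one species in a semi-Markov environment \cite{PM}, one species with constant degradation rate \cite{AM}, switching between finitely many asymptotically linear networks \cite{CHX}, and reducible linear networks in a constant environment \cite{WKJ}. We know of no other proof of the two theorems in their full generality.

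The proof in \cite{CPW} computes the law of $Z(t)$ given the path of $X$, and reduces tightness of $Z$ to tightness of a path functional. This functional is split along the cycles of $X$. The complete cycles are controlled by contraction estimates and a theorem on infinite products of random matrices, and the last incomplete cycle by renewal theory. The stationary distribution is found as a limit for $t\to\infty$, which requires a further argument showing that the complete cycles are asymptotically independent of $X(t)$.

Here we count molecules only on the event that the environment is in a given state $x$. One molecule and the environment together form a CTMC. A state of this chain from which the molecule can be degraded is transient, so the expected time spent there is bounded uniformly in the starting point. Summing over the birth times of the molecules gives
$$\sup_{t\ge0}E\big(\|Z(t)\|_1 1_{\{X(t)=x\}}\big)<\infty\qquad\text{for every }x.$$
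Tightness and ergodicity follow at once (Theorem \ref{thm:erg}), without cycles, matrix products or the law of $Z(t)$. For the stationary distribution (Theorem \ref{thm:stat}) we start the process in a law that is reproduced after one cycle of $X$, and average over that cycle. Hence no incomplete cycle and no asymptotic independence have to be dealt with.

The statements, the cycle variables, the reversal of their order and the passage through tightness are from \cite{CPW}, but no result of that paper is used. The remaining tools are classical. Counting molecules by their birth times is the idea behind Little's law \cite{Little}. Averaging over a cycle is a standard construction of stationary distributions \cite{AF,Kh}. The recurrence equation is treated by backward iteration \cite{Vervaat,DF}, Doeblin's coupling \cite{Norris}, and the monotonicity of backward products of stochastic matrices \cite{Seneta}. Our contribution is the shorter route to the two theorems.

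Section \ref{sec:back} introduces the model and the general facts we use. Section \ref{sec:case} shows the main inequality for one species, and Section \ref{sec:finite} contains two finite-time identities. The theorems are stated and proved in Section \ref{sec:main}.

\section{Background and definitions}\label{sec:back}

We write $e_1,\ldots,e_d$ for the unit vectors of $\R^d$, and put $e_0=0$ and $\|v\|_1=\sum_i|v_i|$. Equality in law is denoted by $\sim$. For $w\in\R^d_{\ge0}$, $\Pois(w)$ is a vector of independent Poisson variables with means $w_1,\ldots,w_d$. For $v\in\R^d_{\ge0}$ with $\|v\|_1\le1$, $\Multi(n,v)$ is a sum of $n$ independent vectors, each equal to $e_i$ with probability $v_i$ and to $e_0$ with probability $1-\|v\|_1$.

Let $Y$ be a non-explosive CTMC on a countable set, with transition function $P_t$. Following \cite{CPW}, we call $Y$ \emph{ergodic for any initial condition} if, for every state $a$, $P_t(a,\cdot)$ converges setwise to a probability measure, which may depend on $a$. We need three standard facts.
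\begin{enumerate}[(M1)]
\item If $b$ leads to a state that does not lead back to $b$, then $b$ is transient, and for every $a$,
$$\int_0^\infty P_t(a,b)\,dt\le\int_0^\infty P_t(b,b)\,dt<\infty.$$
\item Each positive recurrent class $\mathcal K$ (possibly an absorbing state) is closed and carries exactly one stationary distribution $\pi_{\mathcal K}$. For all $a,b$,
$$\lim_{t\to\infty}P_t(a,b)=\sum_{\mathcal K}P\big(Y\text{ enters }\mathcal K\,\big|\,Y(0)=a\big)\,\pi_{\mathcal K}(b),$$
where the possibly empty sum runs over these classes.
\item If $\tau$ is a stopping time with $0<E(\tau)<\infty$ and $Y(\tau)\sim Y(0)$, then
$$b\mapsto \frac1{E(\tau)}\,E\int_0^\tau 1_{\{Y(t)=b\}}\,dt$$
is a stationary distribution.
\end{enumerate}
Facts (M1) and (M2) are the results of \cite[Sections 3.4--3.6]{Norris}, combined with the strong Markov property at the time $Y$ first reaches $b$. The short proof of the cycle formula (M3) is recalled in the Appendix.

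\subsection{Linear reaction systems with stochastic environments}

The environment $X$ is an irreducible, non-explosive CTMC on a countable set $\Gamma$. Its total jump rate at $x$ is $q_x$. The species set is $\cls=\{S_1,\ldots,S_d\}$, and $Z(t)\in\Z^d_{\ge0}$ is the vector of counts. The pair $(X,Z)$ is the CTMC in which $X$ jumps at its own rates, leaving $Z$ unchanged, and $Z$ jumps by the following reactions, leaving $X$ unchanged.

\begin{Assumption}\label{as:lin}
The reactions, and their rates in the state $(x,z)$, are of three kinds:
$$0\to m_jS_j\ \text{ at rate }\lambda_{0j}(x),\qquad S_i\to S_j\ \text{ at rate }\lambda_{ij}(x)z_i,\qquad S_i\to0\ \text{ at rate }\lambda_{i0}(x)z_i.$$
They are called production, conversion ($i\ne j$) and degradation. The function $\lambda_{ij}\colon\Gamma\to\R_{\ge0}$ vanishes identically if and only if the reaction is absent from the network. The burst size $m_j$ is a positive integer if $0\to m_jS_j$ is present, and $m_j=0$ otherwise.
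\end{Assumption}

We use the usual construction by individual molecules. Throughout, `given $X$' means given the entire path of $X$. Given $X$, let the production reactions fire at the points of independent Poisson processes with intensities $\lambda_{0j}(X(u))\,du$. Let each molecule, initial or produced, change its \emph{type} in $\{0,1,\ldots,d\}$ independently of everything else, moving from $i\ge1$ to $j$ at rate $\lambda_{ij}(X(t))$. Type $0$ means degraded and is absorbing. Counting the molecules of each type gives the CTMC $(X,Z)$. It does not explode, since in bounded time $X$ takes finitely many values, finitely many molecules are produced, and each of them jumps finitely often.

If $F(t)$ is the type of one molecule, then $(X,F)$ is a homogeneous CTMC on $\Gamma\times\{0,\ldots,d\}$. We call it the \emph{one-molecule chain} and denote its transition function by $p_t$.

\subsection{Transition probabilities given the environment}

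Define the $d\times d$ matrix $A(x)$ and the vector $B(x)$ by
$$A(x)e_j=\sum_{0\le i\le d,\ i\ne j}\lambda_{ji}(x)(e_i-e_j),\qquad B(x)=\sum_{j=1}^d\lambda_{0j}(x)e_j.$$
For $t\ge u$, let $\Phi(u,t)$ solve $\partial_t\Phi(u,t)=A(X(t))\Phi(u,t)$, with $\Phi(u,u)$ the identity matrix. This is the forward equation of a single molecule. Thus $\Phi(u,t)_{ij}$ is the probability, given $X$, that a molecule of type $j$ at time $u$ has type $i$ at time $t$. Put
$$\Phi(t)=\Phi(0,t),\qquad W(t)=\int_0^t\Phi(u,t)B(X(u))\,du,\qquad G_x(t)=\int_0^te^{A(x)u}B(x)\,du.$$
If $X$ stays at $x$ during $[0,t]$, then $\Phi(t)=e^{A(x)t}$ and $W(t)=G_x(t)$.

\section{A case study}\label{sec:case}

This section is an illustration and is not used in the proofs. Consider $0\rightleftharpoons S$ with production rate $1$ and degradation rate $\kappa(x)z$, where $\kappa$ is not identically zero. Let $X$ be stationary with law $\pi$, and let $Z(0)=0$. Integrating over the age $s$ of the molecules present at time $t$, and using (M1), we find
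$$E\big(Z(t)1_{\{X(t)=x\}}\big)=\sum_{y\in\Gamma}\pi(y)\int_0^tp_s\big((y,1),(x,1)\big)\,ds\le\int_0^\infty p_s\big((x,1),(x,1)\big)\,ds<\infty.$$

The indicator cannot be dropped. Let $\Gamma=\Z_{\ge0}$, and for $k\ge1$ let $X$ jump from $0$ to $k$ at rate $k^{-3}$ and back at rate $k^{-1}$. Then $\pi(k)=\pi(0)k^{-2}$. If $\kappa=1_{\{0\}}$, no molecule is degraded during a stay in $k\ge1$, so
$$E(Z(t))\ge\sum_{k\ge1}\pi(k)\int_0^te^{-s/k}\,ds\ \longrightarrow\ \sum_{k\ge1}k\,\pi(k)=\infty\qquad\text{as }t\to\infty.$$

\section{Finite-time identities}\label{sec:finite}

Only the first of the two lemmas below is needed for ergodicity.

\begin{Lemma}\label{lem:mean}
Suppose Assumption \ref{as:lin} holds. Let $L(t)$ be the number of molecules produced in $(0,t]$ and not degraded by time $t$. Then
$$E\big(L(t)1_{\{X(t)=x\}}\big)=\sum_{y\in\Gamma}\sum_{i,j=1}^d\int_0^tP(X(u)=y)\,m_j\lambda_{0j}(y)\,p_{t-u}\big((y,j),(x,i)\big)\,du.$$
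\end{Lemma}

\begin{proof}
Given $X$, the mean of $L(t)$ is $\sum_{i,j}\int_0^tm_j\lambda_{0j}(X(u))\Phi(u,t)_{ij}\,du$. Multiply by $1_{\{X(t)=x\}}$, take expectations, and use that $E\big(\Phi(u,t)_{ij}1_{\{X(t)=x\}}\,\big|\,X(u)=y\big)=p_{t-u}((y,j),(x,i))$.
\end{proof}

The second lemma is known \cite{JH}, and we include its proof.

\begin{Lemma}\label{lem:law}
Suppose Assumption \ref{as:lin} holds and $m_j\le1$ for all $j$. Let $Z(0)\sim\Pois(w)+\sum_{i=1}^h\Multi(n_i,v_i)$ be independent of $X$. Then, given $X$,
$$Z(t)\sim\Pois\big(\Phi(t)w+W(t)\big)+\sum_{i=1}^h\Multi\big(n_i,\Phi(t)v_i\big).$$
In both sums the terms are independent.
\end{Lemma}

\begin{proof}
Given $X$, the molecules move independently. A molecule with type probabilities $v_i$ at time $0$ has type probabilities $\Phi(t)v_i$ at time $t$, which gives the multinomial terms. Mark each of the other molecules with its type at time $t$. Independent marking splits a Poisson process into independent Poisson processes \cite[Chapter 5]{Kingman}. Hence the initial Poisson molecules contribute $\Pois(\Phi(t)w)$, and the produced molecules an independent $\Pois(W(t))$.
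\end{proof}

\section{Ergodicity and the stationary distribution}\label{sec:main}

\subsection{Conditions for ergodicity}

A species is \emph{properly produced} if it is the product of a production reaction, or is obtained from such a product by conversions. Let $\cls_P$ be the set of these species. No conversion leads out of $\cls_P$.

\begin{Assumption}\label{as:erg}
The environment is ergodic, with stationary distribution $\pi$, and
\begin{enumerate}[(a)]
\item from each species in $\cls_P$, some sequence of conversions followed by a degradation leads to $0$;
\item $\beta=\sum_{y\in\Gamma}\sum_{j=1}^d\pi(y)m_j\lambda_{0j}(y)$ is finite.
\end{enumerate}
\end{Assumption}

This is equivalent to Assumption 2 of \cite{CPW}. There, a path to $0$ is also required from every species obtainable from $\cls_P$, but such species belong to $\cls_P$.

Let $\cls_1,\ldots,\cls_h$, $h\ge0$, be those strongly connected components of the graph of conversions that no conversion or degradation leaves. By (a) they are disjoint from $\cls_P$. The species outside $\cls_P\cup\cls_1\cup\dots\cup\cls_h$ form the set $\cls_T$. For $n\in\Z^h_{\ge0}$, put
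$$\Xi_n=\Big\{(x,z)\in\Gamma\times\Z^d_{\ge0}\colon\ z_j=0\text{ for }S_j\in\cls_T,\quad\sum_{S_j\in\cls_i}z_j=n_i\text{ for }1\le i\le h\Big\}.$$
If $h=0$ there is exactly one such set. The first theorem contains \cite[Theorem 6.1]{CPW}.

\begin{Theorem}\label{thm:erg}
Under Assumptions \ref{as:lin} and \ref{as:erg}, the process $(X,Z)$ is ergodic for any initial condition. More precisely, its closed communicating classes are the sets $\Xi_n$, and each of them is positive recurrent, with a unique stationary distribution $\widehat\pi_n$. From any initial state the process a.s.\ enters exactly one of them, and the law of $(X(t),Z(t))$ converges in total variation to
$$\sum_nP\big((X,Z)\text{ enters }\Xi_n\big)\,\widehat\pi_n.$$
\end{Theorem}

\begin{remark}
The class that is entered is determined by the initial state if $h=0$, or if no molecule of $\cls_T$ is present initially. In general it is random, as for $S_2\leftarrow S_1\to S_3$. The uniqueness of the component mentioned after \cite[Theorem 6.1]{CPW} must therefore be understood along each trajectory.
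\end{remark}

\subsection{Proof of Theorem \ref{thm:erg}}

We first identify the classes, and then prove the main inequality.

\begin{Lemma}\label{lem:class}
Suppose Assumptions \ref{as:lin} and \ref{as:erg} hold. In the one-molecule chain, every state $(x,i)$ with $S_i\in\cls_P$ leads to the closed set $\Gamma\times\{0\}$. The closed communicating classes of $(X,Z)$ are the sets $\Xi_n$.
\end{Lemma}

\begin{proof}
With positive probability, the environment moves from any state to any other while no reaction fires. In particular, it can move to a state where a prescribed reaction has positive rate. Hence, in either chain, any finite sequence of reactions whose reactants are available can be carried out, ending in any state of the environment. With Assumption \ref{as:erg}(a), this proves the first claim.

No reaction leads out of $\Xi_n$. To pass between two states of $\Xi_n$, rearrange the molecules within each $\cls_i$, degrade all molecules of $\cls_P$, and then create the required molecules of $\cls_P$ one by one, degrading the surplus of each burst. So $\Xi_n$ is a closed class. Finally, the graph of conversions is finite, so every molecule of $\cls_T$ can be led to $0$ or into some $\cls_i$. Thus every state leads to some $\Xi_n$, and there are no other closed classes.
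\end{proof}

Fix an initial state $(x_0,z_0)$. Since $\pi$ is stationary and strictly positive,
\begin{equation}\label{eq:dom}
P(X(u)=y)\le\frac{\pi(y)}{\pi(x_0)}\qquad\text{for all }u\ge0,\ y\in\Gamma.
\end{equation}

\begin{Lemma}\label{lem:key}
Suppose Assumptions \ref{as:lin} and \ref{as:erg} hold. For every $x\in\Gamma$,
$$c_x=\sup_{t\ge0}E\big(\|Z(t)\|_11_{\{X(t)=x\}}\big)<\infty.$$
\end{Lemma}

\begin{proof}
We have $\|Z(t)\|_1\le\|z_0\|_1+L(t)$. A produced molecule stays in $\cls_P$ until it is degraded, so only terms with $S_i\in\cls_P$ contribute in Lemma \ref{lem:mean}. By Lemma \ref{lem:class}, (M1) applies to the corresponding states $(x,i)$. Using \eqref{eq:dom} and then (M1),
\begin{align*}
E\big(L(t)1_{\{X(t)=x\}}\big)&\le\sum_{y\in\Gamma}\sum_{j=1}^d\frac{\pi(y)m_j\lambda_{0j}(y)}{\pi(x_0)}\sum_{S_i\in\cls_P}\int_0^\infty p_s\big((y,j),(x,i)\big)\,ds\\
&\le\frac{\beta}{\pi(x_0)}\sum_{S_i\in\cls_P}\int_0^\infty p_s\big((x,i),(x,i)\big)\,ds<\infty.\qedhere
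\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For finite $\Upsilon\subseteq\Gamma$ and $R>0$, \eqref{eq:dom} and Markov's inequality give
$$\sup_{t\ge0}P\big(X(t)\notin\Upsilon\text{ or }\|Z(t)\|_1>R\big)\le\frac{\pi(\Gamma\setminus\Upsilon)}{\pi(x_0)}+\frac1R\sum_{x\in\Upsilon}c_x.$$
The right side is made arbitrarily small by choosing first $\Upsilon$ and then $R$. So the laws of $(X(t),Z(t))$ are tight, and their pointwise limit in (M2) has total mass one. That is, the process a.s.\ enters a positive recurrent class. By Lemma \ref{lem:class} this class is one of the $\Xi_n$. Taking $(x_0,z_0)\in\Xi_n$ shows that every $\Xi_n$ is positive recurrent. Finally, pointwise convergence of probability mass functions to a probability mass function implies convergence in total variation.
\end{proof}

\subsection{The recurrence equation}

From now on $\cls_T=\emptyset$, as in \cite[Theorem 6.7]{CPW}. No stationary distribution is lost, since these species are absent on every $\Xi_n$. We also follow the convention of \cite{CPW} that a one-state environment is replaced by a two-state chain with the same reaction rates in both states, which does not change the law of $Z$.

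Fix $x\in\Gamma$, let $X(0)=x$, and let $0=\tau_0<\tau_1<\cdots$ be the successive times at which $X$ enters $x$. Then $\tau_k\to\infty$ a.s., and $E(\tau_1)<\infty$ by positive recurrence. Applying (M3) to $X$, and then taking $y=x$, we get
\begin{equation}\label{eq:cycle}
E\int_0^{\tau_1}1_{\{X(t)=y\}}\,dt=\pi(y)E(\tau_1),\qquad\frac1{E(\tau_1)}=\pi(x)q_x.
\end{equation}
The pairs
$$C_k=\Phi(\tau_k,\tau_{k+1}),\qquad D_k=\int_{\tau_k}^{\tau_{k+1}}\Phi(u,\tau_{k+1})B(X(u))\,du,\qquad k\ge0,$$
are i.i.d.\ by the strong Markov property. Put $H_k=C_0C_1\cdots C_{k-1}$, with $H_0$ the identity matrix.

\begin{Lemma}\label{lem:sre}
Suppose Assumptions \ref{as:lin} and \ref{as:erg} hold and $\cls_T=\emptyset$.
\begin{enumerate}[(a)]
\item The limit $\Phi^x_\infty=\lim_kH_k$ exists a.s. Its columns indexed by $\cls_P$ vanish, and its columns indexed by the same $\cls_i$ coincide.
\item The series $W^x_\infty=\sum_{k\ge0}H_kD_k$ has finite mean, and hence converges a.s. It is supported on $\cls_P$, that is, its other coordinates vanish.
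\item If $(\Phi',W')$ is a copy of $(\Phi^x_\infty,W^x_\infty)$ independent of $(C_0,D_0)$, then
\begin{equation}\label{eq:sre}
(C_0\Phi',\,C_0W'+D_0)\sim(\Phi',W').
\end{equation}
\item If $V$ is supported on $\cls_P$, is independent of $(C_0,D_0)$, and satisfies $V\sim C_0V+D_0$, then $V\sim W^x_\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Divide the types into \emph{blocks}: one for each $\cls_i$, and one for $\cls_P$ together with $0$. A molecule never leaves its block. Start the system with one molecule of each species, let $F_j(t)$ be the type of the molecule that starts as $S_j$, and put $F_0\equiv0$. By Theorem \ref{thm:erg}, the process a.s.\ visits a state in which $\cls_P$ has no molecules and all molecules of each $\cls_i$ have the same type. Hence $F_j$ and $F_l$ meet at an a.s.\ finite time $\sigma_{jl}$ whenever $j$ and $l$ lie in the same block. Given $X$, they are independent Markov chains with the same rates. Letting one follow the other after their first meeting gives the coupling inequality
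\begin{equation}\label{eq:couple}
\|\Phi(t)(e_j-e_l)\|_1\le2P(\sigma_{jl}>t\mid X)\longrightarrow0\qquad\text{a.s.\ as }t\to\infty.
\end{equation}

Fix a block $J$, and let $\Delta_k$ be the convex hull of $\{H_ke_j\colon j\in J\}$. For $j\in J$, the vector $C_ke_j$ is a convex combination of the $e_l$, $l\in J$ (recall that $e_0=0$). Therefore $\Delta_{k+1}\subseteq\Delta_k$. Since $H_k\sim C_{k-1}\cdots C_0=\Phi(\tau_k)$, the diameter of $\Delta_k$ tends to zero in probability by \eqref{eq:couple}, and then a.s.\ by monotonicity. The nested compact sets $\Delta_k$ thus shrink to a point, which is the common limit of the $H_ke_j$, $j\in J$. If $0\in J$, this point is the origin.

(b) The vectors $D_k$ are non-negative and supported on $\cls_P$, and the matrices $C_k$ preserve these properties. We may therefore restrict all vectors and matrices to the coordinates in $\cls_P$. Then $(EC_0)^k=E(H_k)\to0$ by (a) and bounded convergence, so $EC_0$ has spectral radius less than one. By \eqref{eq:cycle},
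$$E\|D_0\|_1\le E\int_0^{\tau_1}\|B(X(u))\|_1\,du\le\beta E(\tau_1)<\infty.$$
By independence and monotone convergence, $E(W^x_\infty)=\sum_k(EC_0)^kE(D_0)$, which is finite.

(c) Construct $(\Phi',W')$ from the shifted sequence $(C_k,D_k)_{k\ge1}$. The left side of \eqref{eq:sre} is then equal to $(\Phi^x_\infty,W^x_\infty)$.

(d) Take $V$ independent of the whole sequence. Iterating the equation gives $V\sim H_kV+\sum_{l<k}H_lD_l$ for every $k$. The right side converges a.s.\ to $\Phi^x_\infty V+W^x_\infty$, and $\Phi^x_\infty V=0$ by (a).
\end{proof}

\begin{remark}
Part (d) is the uniqueness statement of \cite[Lemma 6.4]{CPW}. The condition on the support, which is not written there, is vacuous if $h=0$. It is needed if $h\ge1$, because $W^x_\infty+\Phi^x_\infty e_j$ with $S_j\in\cls_1$ is another solution by \eqref{eq:sre}.
\end{remark}

\subsection{The form of the stationary distribution}

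Together with Theorem \ref{thm:erg}, the next result gives \cite[Theorem 6.7]{CPW}.

\begin{Theorem}\label{thm:stat}
Suppose Assumptions \ref{as:lin} and \ref{as:erg} hold, $\cls_T=\emptyset$, and $m_j\le1$ for all $j$. Fix $n\in\Z^h_{\ge0}$ and any species $S_{j(i)}\in\cls_i$, $1\le i\le h$. Let $\rho_{\phi,w}$ denote the law of the sum of independent terms
$$\Pois(w)+\sum_{i=1}^h\Multi(n_i,\phi\,e_{j(i)}).$$
Then, for all $(x,z)\in\Xi_n$,
\begin{equation}\label{eq:stat}
\widehat\pi_n(x,z)=\pi(x)\int\rho_{\phi,w}(z)\,\mu_x(d\phi,dw).
\end{equation}
Here $\mu_x$ is the law of
$$\big(e^{A(x)U_x}\Phi^x_\infty,\ e^{A(x)U_x}W^x_\infty+G_x(U_x)\big),$$
where $U_x$ is exponential with rate $q_x$ and independent of $(\Phi^x_\infty,W^x_\infty)$.
\end{Theorem}

\begin{proof}
Let $X(0)=x$. Independently of $X$, draw a copy $(\Phi',W')$ of $(\Phi^x_\infty,W^x_\infty)$, and then draw $Z(0)$ from $\rho_{\Phi',W'}$. The vector $W'$ is supported on $\cls_P$, and $\Phi'e_{j(i)}$ is a probability vector on $\cls_i$, so the process starts in $\Xi_n$. By Lemma \ref{lem:law}, given $X$ and $(\Phi',W')$,
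\begin{equation}\label{eq:flow}
Z(t)\ \text{ has law }\ \rho_{\Phi(t)\Phi',\ \Phi(t)W'+W(t)}.
\end{equation}
As $\tau_1$ is a function of $X$, we may take $t=\tau_1$, where $(\Phi(\tau_1),W(\tau_1))=(C_0,D_0)$. Then \eqref{eq:sre} shows that $(X(\tau_1),Z(\tau_1))\sim(X(0),Z(0))$. So (M3) yields a stationary distribution carried by $\Xi_n$, and this must be $\widehat\pi_n$. With \eqref{eq:cycle},
$$\widehat\pi_n(x,z)=\pi(x)q_x\int_0^\infty P\big(t<\tau_1,\ X(t)=x,\ Z(t)=z\big)\,dt.$$
The event $\{t<\tau_1,\,X(t)=x\}$ says that $X$ has not jumped by time $t$. It has probability $e^{-q_xt}$, and on it $\Phi(t)=e^{A(x)t}$ and $W(t)=G_x(t)$. By \eqref{eq:flow},
$$\widehat\pi_n(x,z)=\pi(x)\int_0^\infty q_xe^{-q_xt}\,E\Big(\rho_{e^{A(x)t}\Phi',\ e^{A(x)t}W'+G_x(t)}(z)\Big)\,dt,$$
which is \eqref{eq:stat}.
\end{proof}

\section{Discussion}

Two features of the model make ergodicity delicate. A molecule may need to see several states of the environment, in the right order, before it can be degraded. Moreover, the environment may stay so long in unfavourable states that the mean count is unbounded, as in Section \ref{sec:case}. The one-molecule chain removes the first difficulty, since transience only asks for the existence of one path to degradation. Restricting to $\{X(t)=x\}$ removes the second, since tightness involves only finitely many $x$ at a time.

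The argument does not give a rate of convergence. It also relies on a finite mean production rate, whereas for one species a logarithmic moment condition on the cycles is used in \cite{PM}. It would be interesting to have an equally short argument for networks under a condition of that kind.

\section{Appendix}

\subsection{Proof of the cycle formula (M3)}

Let $f$ be bounded and $s>0$. The event $\{t<\tau\}$ is determined by the path up to time $t$, so the Markov property and Fubini's theorem give
\begin{align*}
E\int_0^\tau(P_sf)(Y(t))\,dt&=E\int_s^{\tau+s}f(Y(t))\,dt\\
&=E\int_0^\tau f(Y(t))\,dt+E\int_\tau^{\tau+s}f(Y(t))\,dt-E\int_0^sf(Y(t))\,dt.
\end{align*}
The last two terms cancel, by the strong Markov property and $Y(\tau)\sim Y(0)$. Dividing by $E(\tau)$ proves the claim.\hfill$\square$

\end{document}
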